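\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric Reeb flow and height functions]{Real hypersurfaces with isometric Reeb flow\\ as level sets of height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

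\begin{abstract}
We give a short proof of the Berndt--Suh classification of real hypersurfaces with isometric Reeb flow in irreducible Hermitian symmetric spaces of compact type. We show that such a hypersurface lies in a hyperplane section of the ambient space, viewed as an adjoint orbit, and read off the possible hyperplanes from the Dynkin diagram.
\end{abstract}

\maketitle

\section{Introduction}

This article is about real hypersurfaces whose Reeb vector field is a Killing field. A connected orientable real hypersurface $M$ of a K\"ahler manifold $(\bar M,J)$ has a unit normal field $\zeta$, and $\xi=-J\zeta$ is its Reeb vector field. One says that $M$ has \emph{isometric Reeb flow} if $\xi$ is a Killing field for the induced metric.

Such hypersurfaces were classified by Okumura \cite{Ok75} in complex projective spaces, and by Berndt and Suh in complex two-plane Grassmannians \cite{BS02} and complex quadrics \cite{BS13}. Berndt and Suh \cite{BS21} then obtained the general result below (see \cite{BS22} for a monograph on the subject). Our purpose is to give a simpler proof of it.

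\begin{thm}\label{main}
Let $\bar M$ be an irreducible Hermitian symmetric space of compact type with $\dim_\CC\bar M\geq2$. A connected orientable real hypersurface $M$ of $\bar M$ has isometric Reeb flow if and only if it is congruent to an open part of a tube of radius $0<t<\pi/\sqrt2$ around a totally geodesic submanifold $\Sigma$ from the following list:
\begin{itemize}
\item[(i)] $\Sigma=\CC P^m$ in $\bar M=\CC P^r$, $0\leq m\leq r-1$;
\item[(ii)] $\Sigma=G_k(\CC^r)$ in $\bar M=G_k(\CC^{r+1})$, $2\leq k\leq\frac{r+1}{2}$;
\item[(iii)] $\Sigma=\CC P^{r-1}$ in $\bar M=G_2^+(\RR^{2r})$, $r\geq3$;
\item[(iv)] $\Sigma=SO_{2r-2}/U_{r-1}$ in $\bar M=SO_{2r}/U_r$, $r\geq5$.
\end{itemize}
\end{thm}

The metric comes from the negative of the Killing form, scaled so that long roots have squared length $2$. This is the scale of the computations in \cite{BS21}. The restriction on the dimension is not stated there, but it is necessary: every curve in $\CC P^1$ has isometric Reeb flow.

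\begin{cor}[\cite{BS21}]
Real hypersurfaces with isometric Reeb flow exist in $\bar M$ precisely when its isometry algebra is of type $(A_r)$ or $(D_r)$.
\end{cor}

Berndt and Suh asked for a direct explanation of this fact. Our proof gives the following one. Two simple roots with coefficient one in the highest root must be joined in the Dynkin diagram by a path containing a root that is not orthogonal to the highest root. This happens only in types $(A_r)$ and $(D_r)$.

Here is an outline of the argument. We regard $\bar M$ as an adjoint orbit in its isometry algebra $\cg$. The main step is to show that $\xi$ is the restriction of a Killing field of $\bar M$, so that $M$ lies in a level set of a height function $f(x)=\la A,x\ra$ with $A\in\cg$. Following the normal geodesics of $M$, we find that $|\grad f|^2$ is a quadratic polynomial in $f$. Evaluating this identity on two round $2$-spheres determines $A$. Two small matrix computations then identify the level sets and prove the converse.

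The proof in \cite{BS21} relies on the classification of symmetric spaces of index two and on the earlier classifications in projective spaces and quadrics. It also uses explicit lists of roots, a Jacobi field analysis of the focal sets and a case-by-case study of representations. None of this is needed here, and we use only textbook facts about symmetric spaces and root systems.

Several ideas come from earlier work. Lemma \ref{basic} is classical, and \eqref{riccati} and Lemma \ref{kappa} are found, with different proofs, in \cite[Section 2]{BS21}. The transport equation for Killing fields, and the splitting of their derivative along the holonomy algebra, are due to Kostant \cite{Ko55}; we apply them along a hypersurface. That the level sets of a function with $|\grad f|^2=q(f)$ are tubes goes back to Wang \cite{Wa87}, and Killing potentials of this kind are studied by Derdzinski and Piccione \cite{DP17}. Kajigaya \cite{Ka17} studies moment maps of circle actions arising from cohomogeneity one actions on Hermitian symmetric spaces. Proposition \ref{roots} is close in spirit to the computation of bandwidths of $\CC^*$-actions in \cite{Fr20}.

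\section{Structure equations for real hypersurfaces with isometric Reeb flow}\label{S2}

In this section $\bar M$ is any K\"ahler manifold, with metric $\la\cdot,\cdot\ra$, Levi Civita connection $\bar\nabla$ and curvature $\bar R(X,Y)=\bar\nabla_X\bar\nabla_Y-\bar\nabla_Y\bar\nabla_X-\bar\nabla_{[X,Y]}$. We assume that $M\subset\bar M$ has isometric Reeb flow. We put $\eta=\la\xi,\cdot\ra$ and $\cC=\ker\eta\subset TM$, so that $T\bar M=\cC\oplus\RR\xi\oplus\RR\zeta$ along $M$ and $J\cC=\cC$. The shape operator $S$ is given by $\bar\nabla_X\zeta=-SX$.

\begin{lm}\label{basic}
There is a function $a$ on $M$ with $S\xi=a\xi$. If we extend $S$ to $T\bar M|_M$ by $S\zeta=a\zeta$, then $S$ commutes with $J$. Hence $B=JS$ is skew-symmetric, commutes with $J$, preserves $\cC$, and satisfies
\begin{equation}\label{B}
\bar\nabla_X\xi=BX\quad(X\in TM),\qquad B\xi=a\zeta,\qquad B\zeta=-a\xi.
\end{equation}
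\end{lm}

\begin{proof}
We have $\bar\nabla_X\xi=JSX$, so the Killing equation is $\la JSX,Y\ra+\la JSY,X\ra=0$ for $X,Y\in TM$. For $Y=\xi$ the first term vanishes. Thus $JS\xi\in\RR\zeta$, that is, $S\xi\in\RR\xi$. It follows that $S$ preserves $\cC$, and for $X,Y\in\cC$ the Killing equation says that $JS=SJ$ on $\cC$.
\end{proof}

Let $J_0$ be the endomorphism that vanishes on $\cC$ and equals $J$ on $\RR\xi\oplus\RR\zeta$. The following observation will be used twice.

\begin{lm}\label{linear}
Let $x\in M$. If an endomorphism $T$ of $T_x\bar M$ commutes with $J$ and $\la TX,Y\ra=0$ for all $X,Y\in T_xM$, then $T\in\RR J_0$.
\end{lm}

\begin{proof}
We have $T(T_xM)\subset\RR\zeta$. Since $T\cC_x$ is $J$-invariant, it is zero. Finally, $T\xi=\lambda\zeta$ implies $T\zeta=-\lambda\xi$.
\end{proof}

For a Killing field $K$ of $\bar M$ one has $\bar\nabla_X(\bar\nabla K)=\bar R(X,K)$. The next result shows that $\xi$ satisfies this equation along $M$ up to a single scalar term.

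\begin{prop}\label{transport}
There is a function $\mu$ on $M$ such that
\begin{align}
\bar\nabla_XB&=\bar R(X,\xi)+\mu\,\eta(X)J_0 &&(X\in TM),\label{defect}\\
\la\bar R(X,\xi)\xi,X\ra&=|SX|^2-a\la SX,X\ra &&(X\in\cC).\label{riccati}
\end{align}
If $\bar M$ is Einstein, then $S|_{\cC}=0$ at every point where $\mu\neq0$.
\end{prop}

\begin{proof}
For $X\in TM$, the endomorphism $E_X=\bar\nabla_XB-\bar R(X,\xi)$ is skew-symmetric and commutes with $J$. By \eqref{B} and the first Bianchi identity,
\[
(\bar\nabla_XB)Y-(\bar\nabla_YB)X=\bar R(X,Y)\xi=\bar R(X,\xi)Y-\bar R(Y,\xi)X
\]
for $X,Y\in TM$, so $E_XY=E_YX$. The trilinear form $\la E_XY,Z\ra$ on $TM$ is therefore symmetric in $X,Y$ and skew-symmetric in $Y,Z$. Such a form is zero, and Lemma \ref{linear} gives $E_X\in\RR J_0$. For $X\in\cC$ we have $E_X\xi=E_\xi X=0$, and hence $E_X=0$. This proves \eqref{defect}.

Differentiating $B\xi=a\zeta$ in the direction $X\in\cC$ gives
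\[
\bar R(X,\xi)\xi+B^2X=da(X)\zeta-aSX .
\]
The inner product of this equation with $X$ is \eqref{riccati}.

If $\bar M$ is Einstein, its Ricci form is proportional to its K\"ahler form. So $\tr(J\bar R(X,\xi))$ is a multiple of $\la JX,\xi\ra$, which vanishes for $X\in TM$. Composing \eqref{defect} with $J$ and taking the trace, we obtain $d\tr(JB)=-2\mu\eta$. Thus $\mu\eta$ is closed, and for $X,Y\in\cC$ we get
\[
0=d(\mu\eta)(X,Y)=\mu\,d\eta(X,Y)=2\mu\la BX,Y\ra .
\]
As $B=JS$ preserves $\cC$, the last assertion follows.
\end{proof}

\section{Height functions on compact Hermitian symmetric spaces}\label{S3}

From now on $\bar M$ is an irreducible Hermitian symmetric space of compact type. We first recall its standard description as an adjoint orbit; see \cite[Chapters IV and VIII]{He01} for the underlying theory and \cite[Chapter VI]{Bo02} for root systems.

The identity component $G$ of the isometry group has a compact simple Lie algebra $\cg$. The space $\bar M$ is an orbit $\Ad(G)z\subset\cg$, with the metric induced by a negative multiple $\la\cdot,\cdot\ra$ of the Killing form. It is Einstein. For $x\in\bar M$ we have the orthogonal Cartan decomposition $\cg=\ck_x\oplus\cp_x$, where $\ck_x=\ker\ad x$ and $\cp_x=T_x\bar M$. The algebra $\ck_x$ acts faithfully and irreducibly on $\cp_x$, and $J=\ad x$ on $\cp_x$. Square brackets now always denote the bracket of $\cg$. For $X,Y,Z\in\cp_x$ we have
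\begin{equation}\label{curv}
[JX,JY]=[X,Y],\qquad \bar R(X,Y)Z=-[[X,Y],Z],\qquad\la\bar R(X,Y)Y,X\ra=|[X,Y]|^2 .
\end{equation}
The geodesic with initial velocity $X\in\cp_x$ is $t\mapsto e^{t\ad JX}x$, and $e^{t\ad JX}$ is the parallel transport along it. Consequently the formula
\begin{equation}\label{conn}
dV(X)=\bar\nabla_XV+[JX,V]
\end{equation}
extends $\bar\nabla$ to $\cg$-valued functions $V$, in such a way that the subbundles $\ck$ and $\cp$ and the bracket are parallel.

For $A\in\cg$, the \emph{height function} $f(x)=\la A,x\ra$ on $\bar M$ is real analytic, and its gradient is the $\cp_x$-component of $A$. Hence
\begin{equation}\label{grad}
-J\grad f=[A,x],
\end{equation}
and the right-hand side is the Killing field of $\bar M$ generated by $A$.

Let $\ct\subset\cg$ be a maximal abelian subalgebra. We view the roots as vectors $\alpha\in\ct$, so that $\ad u$, for $u\in\ct$, acts on the real root plane $\cm_\alpha$ as $\la\alpha,u\ra$ times a rotation by $\pi/2$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, numbered as in \cite{Bo02}, and let $\omega_1,\dots,\omega_r\in\ct$ be the dual basis. Let $\delta=\sum m_i\alpha_i$ be the highest root; by our normalization $|\delta|^2=2$. We may take $z=\omega_k$, where $m_k=1$. The only data we need are these:
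\[
\begin{array}{c|cccccc}
 &(A_r)&(B_r)&(C_r)&(D_r),\ r\geq4&(E_6)&(E_7)\\ \hline
i\text{ with }m_i=1&1,\dots,r&1&r&1,\,r-1,\,r&1,\,6&7\\
i\text{ with }\la\alpha_i,\delta\ra\neq0&1,\,r&2&1&2&2&1
\end{array}
\]
In the other types no $m_i$ equals $1$.

\begin{prop}\label{roots}
Let $0\neq A\in\cg$, and suppose that $|\grad f|^2$ is a polynomial in $f$. After applying an automorphism of $\cg$ to the pair $(\bar M,A)$ and multiplying $A$ by a positive number, we have $\bar M=\Ad(G)\omega_k$ and $A=\omega_j$, where
\begin{itemize}
\item[(a)] $\cg$ is of type $(A_r)$ and $1\in\{j,k\}$, or
\item[(b)] $\cg$ is of type $(D_r)$ and $\{j,k\}=\{1,r\}$.
\end{itemize}
\end{prop}

\begin{proof}
After conjugating and rescaling we can assume that $A\in\ct$, that $\la A,\alpha_i\ra\geq0$ for all $i$, and that $\la A,\delta\ra=1$. Put $h(x)=\la A,z-x\ra$. By assumption $|\grad h|^2=q(h)$ for a polynomial $q$.

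Let $\alpha$ be a root with $\la z,\alpha\ra=1$ and $\la A,\alpha\ra>0$. The subalgebra $\cs_\alpha=\RR\alpha\oplus\cm_\alpha$ is a Euclidean $3$-space whose bracket is $|\alpha|$ times the cross product. Write $z=z'+\alpha/|\alpha|^2$ and $A=A'+u$, where $u=\la A,\alpha\ra\alpha/|\alpha|^2$. Then $z'$ and $A'$ are orthogonal to $\cs_\alpha$ and commute with it. So $\bar M$ contains the sphere of all points $x=z'+y$ with $y\in\cs_\alpha$ and $|y|=1/|\alpha|$. On this sphere $h=|u||y|-\la u,y\ra$ is not constant, and \eqref{grad} gives
\[
|\grad h|^2=|[u,y]|^2=|\alpha|^2\bigl(|u|^2|y|^2-\la u,y\ra^2\bigr)=2\la A,\alpha\ra h-|\alpha|^2h^2 .
\]
The choice $\alpha=\delta$ yields $q(h)=2h(1-h)$. In particular $0\leq h\leq1$ on $\bar M$. Comparing coefficients, we see that every $\alpha$ as above satisfies
\begin{equation}\label{long}
\la A,\alpha\ra=1,\qquad|\alpha|^2=2 .
\end{equation}

Among the nodes $j$ of the Dynkin diagram with $\la A,\alpha_j\ra>0$, choose one nearest to $k$. The sum $\beta$ of the simple roots on the path from $j$ to $k$, endpoints included, is a root. It satisfies $\la z,\beta\ra=1$ and $\la A,\beta\ra=\la A,\alpha_j\ra>0$. By \eqref{long} we have $|\beta|^2=2$ and
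\[
\la A,\alpha_j\ra=1=\la A,\delta\ra=\sum_i m_i\la A,\alpha_i\ra .
\]
Hence $m_j=1$ and $A=\omega_j$.

If $\beta$ were orthogonal to $\delta$, the reflections in $\delta$ and $\beta$ would carry $z$ to $z-\delta-\beta$. This point of $\bar M$ would have $h=2$, which is impossible. So the path from $j$ to $k$ contains a node $i$ with $\la\alpha_i,\delta\ra\neq0$.

By the table, this excludes $(B_r)$, $(C_r)$, $(E_6)$ and $(E_7)$. In type $(A_r)$ it forces $j$ or $k$ to be an end node. In type $(D_r)$ it forces $\{j,k\}$ to be $\{1,r\}$ or $\{1,r-1\}$, or $\{3,4\}$ with $r=4$. A diagram automorphism now gives (a) or (b).
\end{proof}

We now describe the level sets in these two cases. In (b) we also allow $r=3$, that is, $\cg=\mathfrak{so}_6$.

\begin{prop}\label{tubes}
In cases {\rm(a)} and {\rm(b)}, the regular level sets of $f$ have isometric Reeb flow. Up to congruence they are exactly the tubes in Theorem \ref{main}.
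\end{prop}

\begin{proof}
Put $h(x)=\la A,z-x\ra$, $\Sigma_0=h^{-1}(0)$ and $\Sigma_1=h^{-1}(1)$. We first verify that
\begin{equation}\label{trans}
|\grad h|^2=|[A,x]|^2=2h(1-h).
\end{equation}

(a) Here $\cg=\mathfrak{su}_{r+1}$ and $\la X,Y\ra=-\tr XY$. We have $x=i(P-\frac{k}{r+1})$ and $A=i(Q-\frac{j}{r+1})$, where $P$ runs through the orthogonal projections of rank $k$ and $Q$ is a fixed one of rank $j$. Then $h=1-\tr PQ$. Since $PQ$ has rank at most one,
\[
|[A,x]|^2=2\tr PQ-2\tr(PQPQ)=2\tr PQ-2(\tr PQ)^2=2h(1-h).
\]
If $k=1$, then $\bar M=\CC P^r$, and $\Sigma_0=\CC P^{j-1}$ consists of the lines in the image of $Q$. This is (i). If $j=1$, the image of $Q$ is a line $\ell$. Then $\Sigma_0$ consists of the $k$-planes containing $\ell$, and $\Sigma_1=G_k(\CC^r)$ of those orthogonal to $\ell$. Passing to orthogonal complements replaces $k$ by $r+1-k$ and interchanges these two descriptions, so we may assume $2k\leq r+1$. For $k\geq2$ this is (ii).

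(b) Here $\cg=\mathfrak{so}_{2r}$ and $\la X,Y\ra=-\frac12\tr XY$. Write $(u\wedge v)w=\la u,w\ra v-\la v,w\ra u$. One of $x$ and $A$ is $u\wedge v$ with $u,v$ orthonormal, and the other is $\frac12I$ with $I$ an orthogonal complex structure on $\RR^{2r}$. With $s=\la Iu,v\ra$ we have $h=\frac12(1-s)$ and
\[
[I,u\wedge v]=(Iu-sv)\wedge v+u\wedge(Iv+su).
\]
The vectors $Iu-sv$ and $Iv+su$ are orthogonal to $u$ and $v$ and have squared length $1-s^2$. Hence $|[A,x]|^2=\frac12(1-s^2)=2h(1-h)$. The set $\Sigma_0$ is given by $Iu=v$. If $k=1$, then $I$ is fixed, $\bar M=G_2^+(\RR^{2r})$, and $\Sigma_0=\CC P^{r-1}$ consists of the complex lines. This is (iii). If $k=r$, then $u\wedge v$ is fixed, $\bar M=SO_{2r}/U_r$ and $\Sigma_0=SO_{2r-2}/U_{r-1}$. This is (iv) for $r\geq5$. For $r=3,4$ it is equivalent to a case already listed, by $\mathfrak{so}_6\cong\mathfrak{su}_4$ and by triality.

By \eqref{trans}, $\Sigma_0\cup\Sigma_1$ is the zero set of a Killing field, so $\Sigma_0$ and $\Sigma_1$ are totally geodesic. Write $h=\sin^2(\rho/\sqrt2)$ with $0\leq\rho\leq\pi/\sqrt2$. Then $|\grad\rho|=1$ outside $\Sigma_0\cup\Sigma_1$. Let $0<t<\pi/\sqrt2$. A curve from a point of $\rho^{-1}(t)$ to $\Sigma_0$ has length at least $t$, with equality for the flow line of $-\grad\rho$. So $\rho$ is the distance from $\Sigma_0$, and $\rho^{-1}(t)$ lies on the tube of radius $t$ around $\Sigma_0$.

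Conversely, let $\gamma$ be a unit speed geodesic leaving $\Sigma_0$ orthogonally. Then $h(\gamma(t))=\sin^2(t/\sqrt2)$ for small $t$, and by analyticity for all $t$. Thus $\rho^{-1}(t)$ is the whole tube. The same argument for $1-h$ shows that it is also the tube of radius $\pi/\sqrt2-t$ around $\Sigma_1$.

Finally, $|\grad f|$ is constant on each regular level set. By \eqref{grad}, the Reeb field of the level set is a constant multiple of the ambient Killing field $[A,x]$. It is therefore a Killing field of the level set.
\end{proof}

\section{Proof of Theorem \ref{main}}

Proposition \ref{tubes} shows that the listed tubes have isometric Reeb flow. For the other direction, let $M$ be a connected orientable real hypersurface with isometric Reeb flow in $\bar M$, where $\dim_\CC\bar M\geq2$. We keep the notation of Sections \ref{S2} and \ref{S3}.

The right-hand side of \eqref{riccati} does not change when $X$ is replaced by $JX$. Since $[JX,\xi]=-[X,\zeta]$ by \eqref{curv}, we have
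\begin{equation}\label{key}
|[X,\xi]|^2=|[X,\zeta]|^2=|SX|^2-a\la SX,X\ra\qquad(X\in\cC).
\end{equation}

\begin{lm}\label{mu}
We have $\bar\nabla_XB=\bar R(X,\xi)$ for all $X\in TM$.
\end{lm}

\begin{proof}
Suppose that $\mu(x)\neq0$. By Proposition \ref{transport} and \eqref{key}, $\cC_x$ commutes with $\xi$ and $\zeta$. For $W\in\ck_x$ and $X\in\cC_x$ we get $\la[W,X],\xi\ra=\la W,[X,\xi]\ra=0$, and likewise $\la[W,X],\zeta\ra=0$. So $\cC_x$ is a nonzero proper $\ck_x$-invariant subspace of $\cp_x$, which contradicts irreducibility.
\end{proof}

\begin{lm}\label{N}
There is a section $N$ of $\ck$ along $M$ with $B=\ad N$ on $T\bar M|_M$.
\end{lm}

\begin{proof}
The bundle $\ad\ck$ is a parallel subbundle of $\mathfrak{so}(T\bar M)$, and so is its orthogonal complement. Decompose $B=\ad N+C$ accordingly. Since $\bar\nabla_XB=\bar R(X,\xi)$ lies in $\ad\ck$, the field $C$ is parallel along $M$. Hence, at $x\in M$, it commutes with $\bar R(X,Y)=-\ad[X,Y]$ for all $X,Y\in T_xM$. It also commutes with $J=\ad x$, because $B$ and $\ad N$ do.

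We claim that $x$ and these brackets $[X,Y]$ span $\ck_x$. Let $W\in\ck_x$ be orthogonal to all of them. Then $\la[W,X],Y\ra=0$ for $X,Y\in T_xM$, so $\ad W=\lambda J_0$ on $\cp_x$ by Lemma \ref{linear}. The Killing form of $x$ and $W$ equals $\tr(\lambda JJ_0)=-2\lambda$. Thus $\lambda=0$, and $W=0$ by faithfulness.

It follows that the symmetric endomorphism $JC$ commutes with the irreducible action of $\ck_x$, and so it is a scalar. Then $C\in\RR J\subset\ad\ck_x$, which forces $C=0$.
\end{proof}

\begin{prop}\label{constant}
The $\cg$-valued function $A=\zeta+N$ is constant on $M$. Its height function $f$ has gradient $\zeta$ along $M$, and hence takes a constant value $c$ on $M$.
\end{prop}

\begin{proof}
Let $X\in TM$. Lemma \ref{mu} and \eqref{curv} give $\bar\nabla_XN=-[X,\xi]$. Moreover, $[JX,\zeta]=[X,\xi]$ and $[JX,N]=-BJX=SX$. By \eqref{conn},
\[
dA(X)=\bar\nabla_X\zeta+\bar\nabla_XN+[JX,\zeta]+[JX,N]=-SX-[X,\xi]+[X,\xi]+SX=0 .
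\]
The $\cp_x$-component of $A$ at $x\in M$ is $\zeta$, which proves the second assertion.
\end{proof}

It remains to check the hypothesis of Proposition \ref{roots}.

\begin{lm}\label{kappa}
There is a constant $\kappa$ with $\bar R(\xi,\zeta)\zeta=\kappa\xi$ and $\bar R(\zeta,\xi)\xi=\kappa\zeta$. The function $a$ is also constant.
\end{lm}

\begin{proof}
Put $H=[\xi,\zeta]\in\ck$ and $Y=[H,\zeta]=J[H,\xi]$. By the Jacobi identity and \eqref{curv},
\[
0=[H,[\xi,\zeta]]=[[H,\xi],\zeta]+[\xi,Y]=[Y,J\zeta]+[\xi,Y]=2[\xi,Y].
\]
Since $Y\perp\zeta$, we can write $Y=X-\kappa\xi$ with $X\in\cC$. Then $[X,\xi]=0$, and \eqref{key} gives $[X,\zeta]=0$. Therefore
\[
|X|^2=\la[H,\zeta],X\ra=\la H,[\zeta,X]\ra=0 .
\]
Thus $\bar R(\xi,\zeta)\zeta=-Y=\kappa\xi$, and applying $J$ gives $\bar R(\zeta,\xi)\xi=\kappa\zeta$.

Now differentiate $\kappa=\la\bar R(\xi,\zeta)\zeta,\xi\ra$ and $a=\la B\xi,\zeta\ra$ in a direction $X\in TM$. Using $\bar\nabla\bar R=0$, \eqref{B} and Lemma \ref{mu}, we obtain
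\begin{align*}
d\kappa(X)&=2\kappa\la\xi,\bar\nabla_X\xi\ra+2\kappa\la\zeta,\bar\nabla_X\zeta\ra=0,\\
da(X)&=\la\bar R(X,\xi)\xi,\zeta\ra+a\la\xi,\bar\nabla_X\xi\ra+a\la\zeta,\bar\nabla_X\zeta\ra=\la\bar R(\zeta,\xi)\xi,X\ra=0 .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{quadratic}
On all of $\bar M$ we have $|\grad f|^2=1-2a(f-c)-\kappa(f-c)^2$.
\end{prop}

\begin{proof}
The normal geodesic through $x\in M$ is $\gamma(t)=e^{-t\ad\xi}x$, where $\xi$ and $\zeta$ are evaluated at $x$. As a curve in $\cg$ it has velocity $\gamma'(t)=e^{-t\ad\xi}\zeta$. By Lemma \ref{kappa} we have $[\xi,[\xi,\zeta]]=-\kappa\zeta$, so $\gamma'''=-\kappa\gamma'$. The function $\varphi(t)=\la A,\gamma(t)\ra$ therefore satisfies
\[
\varphi'''=-\kappa\varphi',\qquad\varphi(0)=c,\qquad\varphi'(0)=1,\qquad\varphi''(0)=-\la N,[\xi,\zeta]\ra=-\la B\xi,\zeta\ra=-a .
\]
So $\varphi$ does not depend on $x$, and integration gives $(\varphi')^2=1-2a(\varphi-c)-\kappa(\varphi-c)^2$.

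On a tubular neighborhood of a small open piece of $M$ we thus have $f=\varphi(t)$, where $t$ is the signed distance from that piece. Since $|\grad t|=1$, the asserted identity holds on this open set. Both sides are real analytic and $\bar M$ is connected, so it holds everywhere.
\end{proof}

By Proposition \ref{constant}, $A\neq0$ and $M$ lies in a level set of $f$. By Proposition \ref{quadratic} this level set is regular, and Proposition \ref{roots} applies to $A$. By Proposition \ref{tubes}, $M$ is congruent to an open part of one of the tubes (i)--(iv). Theorem \ref{main} is proved. \qed

\end{document}
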